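\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate,array}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\tD}{{\tilde D}}
\newcommand{\nobf}{\noindent\bf}
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Totally unimodular factors for the adjacency matrix \\ of quadriculated disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saldanha and Tomei wrote the black-to-white matrix of a quadriculated disk as
$B_\Delta = L\tD U$, with triangular factors $L$ and $U$ whose entries lie in
$\{0,1,-1\}$. We prove that, when $B_\Delta$ has full rank, one can arrange for
\emph{every minor} of $L$ and of $U$ to lie in $\{0,1,-1\}$.
In arbitrary rank, either factor can be made totally unimodular, while the other
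one and its inverse have entries in $\{0,1,-1\}$. Both can be made totally
unimodular if triangularity is not required.
\end{abstract}

\section{Introduction}

We use the terminology of \cite{ST}. A \textit{quadriculated disk} $\Delta$ is a
closed disk assembled from finitely many squares, glued side to side, with four
squares around each interior vertex. Simply connected polyominoes are examples, but
$\Delta$ need not embed in the square grid. We always assume that there are at
least two squares. Color them as in a checkerboard, and label the $b$ black
squares and the $w$ white ones. The \textit{black-to-white matrix} $B_\Delta$ has a
row for each black square and a column for each white square. Its entry is $1$ for
a pair with a common side and $0$ for any other pair. We write $r$ for its rank.

A \textit{defective identity} is an identity matrix into which null rows and
columns may have been inserted. An $L\tD U$ \textit{decomposition} writes a matrix
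as the product of an invertible lower triangular matrix, a defective identity and
an invertible upper triangular matrix. Call a matrix \textit{ternary} if its
entries lie in $\{0,1,-1\}$, and \textit{totally unimodular} if all its minors do.

Deift and Tomei \cite{DT} proved that $\det B_\Delta \in \{0,1,-1\}$ when $b=w$.
Saldanha and Tomei (\cite{ST}, Theorem 1; see also \cite{ST2}) strengthened this:
for some labeling, $B_\Delta$ has an $L\tD U$ decomposition with ternary factors.
Related work concerns the kernel and the cokernel. Tomei and Vieira \cite{TV} found
ternary bases of the kernel for rectangles. Barkley and Liu \cite{BL} described the
kernel modulo $2$ by billiard paths, and Hemmer \cite{H} expressed the nullity of a
Young diagram in terms of billiard orbits. Galashin and Lam \cite{GL} proved
that the cokernel is torsion-free for quivers of simple plabic graphs. These
results do not address the larger minors of $L$ and $U$, which are the subject of
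our main theorem.

\begin{theo}
\label{theo:main}
Let $\Delta$ be a quadriculated disk.
\begin{enumerate}[(a)]
\item If $r=\min(b,w)$ then, for some labeling, $B_\Delta$ has an $L\tD U$
decomposition in which both $L$ and $U$ are totally unimodular.
\item Whatever the rank, for some labeling $B_\Delta$ has an $L\tD U$
decomposition in which $L$ is totally unimodular, the first $r$ columns of $U$
form a totally unimodular matrix, and $U$ and $U^{-1}$ are ternary.
\end{enumerate}
\end{theo}

Part (b) contains the theorem of Saldanha and Tomei. By exchanging the colors, one
may have $U$ totally unimodular instead of $L$.

The matrix $B_\Delta$ itself need not be totally unimodular. Consider the
following rectangle, in which white squares carry letters (null entries are
omitted):
\[
\begin{array}{|c|c|c|c|}
\hline
3 & \mathsf{E} & 5 & \mathsf{B} \\ \hline
\mathsf{C} & 4 & \mathsf{A} & 2 \\ \hline
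6 & \mathsf{F} & 1 & \mathsf{D} \\ \hline
\end{array}
\qquad\qquad
B_\Delta=\begin{pmatrix}
1& & &1& &1\\
1&1& &1& & \\
 & &1& &1& \\
1& &1& &1&1\\
1&1& & &1& \\
 & &1& & &1
\end{pmatrix}.
\]
Deleting row $4$ and column $\mathsf{A}$ leaves a minor of absolute value $2$.
Up to signs, our construction gives the totally unimodular factors
\[
B_\Delta=
\begin{pmatrix}
1& & & & & \\
1&1& & & & \\
 & &1& & & \\
1& &1&-1& & \\
1&1& &-1&1& \\
 & &1& &-1&1
\end{pmatrix}
\begin{pmatrix}
1& & &1& &1\\
 &1& & & &-1\\
 & &1& &1& \\
 & & &1& & \\
 & & & &1& \\
 & & & & &1
\end{pmatrix}.
\]

When $b=w$, the number of domino tilings of $\Delta$ is the permanent of
$B_\Delta$, which has the parity of the determinant. Since inversion preserves
total unimodularity, part (a) has the following consequence.

\begin{coro}
If $\Delta$ has an odd number of domino tilings then, for some labeling, each of
$B_\Delta$ and $B_\Delta^{-1}$ is a product of two totally unimodular triangular
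matrices.
\end{coro}

We do not know whether the hypothesis on the rank can be dropped from
Theorem \ref{theo:main}(a). It can if the factors are not required to be
triangular: the Smith normal form of $B_\Delta$ is always reached by totally
unimodular changes of basis.

\begin{theo}
\label{theo:smith}
For every quadriculated disk $\Delta$ there are invertible totally unimodular
matrices $X$ and $Y$ such that
$B_\Delta = X \left(\begin{smallmatrix} I_r&0\\0&0\end{smallmatrix}\right) Y$.
\end{theo}

The proofs are constructive and do not use the cut and paste procedure of
\cite{ST}. In section \ref{sect:layers} we grow $\Delta$ from one square by adding
diagonal layers. Such layers are familiar from median graphs, as the peripheral
expansions of Mulder \cite{M} (see \cite{BCE} for the planar setting). What matters
here is their order, which is dictated by billiard paths like those of \cite{BL}.
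In section \ref{sect:decomp} we read the decomposition from the layers, and
recognize $L^{-1}$ and the first $r$ columns of $U$ as matrices of paths in two
different trees. Section \ref{sect:rank} contains the proof of
Theorem \ref{theo:smith}.

\section{Ladders and layers}
\label{sect:layers}

Fix a \textit{developing map} $\phi:\Delta\to\RR^2$ (\cite{ST}, Lemma 2.1). This is
a continuous map, locally injective in the interior of $\Delta$, which identifies
each square with a unit square of the grid $\ZZ^2$. Orientation, directions and
straight lines in $\Delta$ are understood through $\phi$.

We define a graph $Q$, whose vertices will be called \textit{nodes}. The
\textit{real} nodes are the black squares. The \textit{virtual} nodes are the sides
of white squares which lie in $\partial\Delta$. A white square $s$ thus has four
nodes, one for each side, and a virtual node belongs to a single white square. The
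\textit{positions} of the nodes of $s$ are the centers of the four unit squares
adjacent to $\phi(s)$. Each vertex of $s$ gives an edge of $Q$, joining the nodes of
the two sides which meet there. At an interior vertex of $\Delta$, the two white
squares give edges with the same ends, and we identify these two edges. No other
identifications are made. The graph $Q$ is connected, because any two squares of
$\Delta$ are joined by a chain of squares with common sides.

To draw $Q$, enlarge each white square by the adjacent quarters of its black
neighbors. The enlarged squares have disjoint interiors. Place the nodes at the
centers of black squares and at the midpoints of boundary sides. They cut the
boundary of each enlarged square into four arcs, which are its edges. Finally, push
the arcs which touch $\partial\Delta$ slightly into their enlarged square, keeping
the real nodes fixed. This embeds $Q$ in the interior of $\Delta$, and each white
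square becomes a face bounded by its four edges.

A node is \textit{outer} if it is virtual, or is a black square with a vertex on
$\partial\Delta$. The outer nodes can be joined to $\partial\Delta$ by arcs whose
interiors avoid $Q$, the white faces and each other: for a black square, use half a
diagonal. A node which is not outer has an edge in each of the four diagonal
directions.

An edge has \textit{type} $1$ if the positions of its ends differ by $\pm(1,1)$,
and type $2$ if they differ by $\pm(1,-1)$. A \textit{track} of type $i$ is a
connected component of the subgraph formed by the edges of type $i$. Each node $x$
lies on one track $\tau_1(x)$ of type $1$ and one track $\tau_2(x)$ of type $2$. The
\textit{billiard graph} $\Gamma$ has the tracks as vertices, and an edge from
$\tau_1(v)$ to $\tau_2(v)$ for each virtual node $v$.

Start at an edge of $Q$ and pass across white squares from edge to opposite edge,
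in both directions, for as long as possible. The motion is along a straight line,
so nothing is visited twice. We obtain a \textit{ladder}
\[ e_0,\ s_1,\ e_1,\ \ldots,\ s_m,\ e_m . \]
The edges $e_i$ are its \textit{rungs}. They have the same type, and their positions
lie on distinct parallel lines. The other edges of the squares $s_i$ form two
straight paths, the \textit{rails}. Every edge is a rung of exactly one ladder. Two
distinct ladders \textit{cross} if they have a square in common. In this case each
rail of one contains a rung of the other; otherwise no rail of one contains a rung
of the other.

\begin{lemma}
\label{lemma:ladder}
A ladder divides the nodes into two sides, and the edges from one side to the
other are exactly its rungs. A shortest path in $Q$ uses at most one rung of each
ladder.
\end{lemma}

{\nobf Proof:}
The rungs $e_0$ and $e_m$ come from boundary vertices of $\Delta$, and the other
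rungs from interior vertices. The diagonals of $s_1,\ldots,s_m$ through these
vertices form a simple arc which cuts $\Delta$ in two. It crosses each rung once
and meets no other edge of $Q$.

Suppose that a path uses the rungs $e_i$ and $e_k$, and no rung of this ladder in
between. This part of the path joins two nodes of one rail. Comparing positions,
it has at least $|i-k|$ edges besides the two rungs. The rail joins the same nodes
with $|i-k|$ edges.
\qed

In particular, if two distinct ladders do not cross, then all nodes of each lie on
one side of the other.

Fix a node $o$. The side of a ladder which contains $o$ is \textit{near} and the
other is \textit{far}. We shall choose ladders $h_1,h_2,\ldots$ one at a time. Let
$C_j$ be the set of nodes on the near side of every ladder other than
$h_1,\ldots,h_j$. Lemma \ref{lemma:ladder} gives $C_0=\{o\}$; set $z_0=o$. If
$C_{j-1}$ does not contain all nodes, choose an \textit{exit}, that is, an edge
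$y_jz_j$ with $y_j\in C_{j-1}$ and $z_j\notin C_{j-1}$. Let $h_j$ be the ladder
having the exit as a rung. It is the only ladder separating $y_j$ from $z_j$. Hence
it was not chosen before, $z_j$ is on its far side, and $z_j\in C_j$. The set
$S_j=C_j\setminus C_{j-1}$ is the $j$-th \textit{layer}, and the nodes
$z_0,z_1,\ldots$ are the \textit{anchors}.

\begin{lemma}
\label{lemma:layer}
Let $j\ge1$ and let $R$ be the rail on the far side of $h_j$.
\begin{enumerate}[(a)]
\item The layer $S_j$ consists of consecutive nodes of $R$.
\item A white square has all its nodes in $C_j$, but not all in $C_{j-1}$, if and
only if it belongs to $h_j$ and its edge on $R$ has both ends in $S_j$.
\item The track containing $R$ is the only track which meets $C_j$ and misses
$C_{j-1}$.
\end{enumerate}
\end{lemma}

{\nobf Proof:}
The layer is the part of $C_j$ on the far side of $h_j$. Suppose that $x\in S_j$ is
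not on $R$, and take a shortest path from $x$ to $R$. It stays on the far side of
$h_j$, so its last edge $e$ is a rung of a ladder $h\ne h_j$.

The ladders $h$ and $h_j$ do not cross. Otherwise some edge $e'$ of $R$ would be a
rung of $h$. Since $e$ has the type of $e'$ and touches $R$, the two rungs would lie
on the same line and so coincide. But $e$ has an end outside $R$.

It follows that all nodes of $h$ are on the far side of $h_j$, hence outside
$C_{j-1}$. Each $h_i$ with $i<j$ has the node $z_i\in C_{j-1}$, so $h$ is none of
$h_1,\ldots,h_j$. It also follows that $R$, which contains $z_j$, lies on one side of
$h$. By Lemma \ref{lemma:ladder}, $x$ lies on the other side. This is impossible,
since $x$ and $z_j$ are both in $C_j$. Thus $S_j=R\cap C_j$. A ladder has at most one
rung in $R$, so its near side meets $R$ in an interval. The layer is an
intersection of such intervals, which proves (a).

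A rung of $h_j$ with one end in $S_j$ has the other end in $C_{j-1}$. This gives the
``if'' part of (b). Conversely, let a white square have all its nodes in $C_j$ and
one in $S_j$. If it did not belong to $h_j$, its four nodes would be on the far side,
hence on the straight path $R$, which is absurd. So it belongs to $h_j$, and its two
far nodes are in $S_j$.

The track containing $R$ has no edge of the type of the rungs of $h_j$. It is
therefore on the far side and misses $C_{j-1}$. The other track through a node of
$S_j$ reaches $C_{j-1}$ along a rung. This proves (c).
\qed

Let $x\in S_j$ be a node which is not an anchor. Denote by $x^+$ the next node of
$S_j$ in the direction of $z_j$, and by $s(x)$ the square of $h_j$ having the edge
$xx^+$. By Lemma \ref{lemma:layer}(b), once all nodes have been reached,
\begin{equation}
\label{eq:bij}
x\mapsto s(x) \text{ is a bijection from non-anchors to white squares.}
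\end{equation}

So far the exits were arbitrary. We now take them along billiard paths.

\begin{prop}
\label{prop:order}
One can choose the exits and order the tracks as $T_1,T_2,\ldots$ so that:
\begin{enumerate}[(a)]
\item there is a bijection $T\mapsto z(T)$ from the tracks other than $T_1$ to the
anchors, such that $z(T)$ lies on $T$ and on an earlier track;
\item every anchor $z_j$ is outer or is adjacent to an anchor $z_k$ with $k>j$;
\item every track which is not the first of its component of $\Gamma$ is adjacent
in $\Gamma$ to an earlier track.
\end{enumerate}
\end{prop}

{\nobf Proof:}
Write $C$ for the current set $C_j$. We proceed in rounds. Round $k$ selects a new
track $T_k$ which meets $C$, and uses edges of $T_k$ as exits until
$T_k\subseteq C$. This is possible because $T_k$ is connected.

If some unselected track is adjacent in $\Gamma$ to a selected one, we select such
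a track; it meets $C$, since $C$ contains the selected tracks. Otherwise we select
any new track which meets $C$. If there is none, then no edge leaves $C$, so $C$
contains all nodes and all tracks have been selected. This rule exhausts each
component of $\Gamma$ before starting another, and (c) holds.

The two tracks meeting $C_0$ are $T_1$ and another track $T$, for which we set
$z(T)=z_0$. By Lemma \ref{lemma:layer}(c), for each $j\ge1$ exactly one track $T$
meets $C_j$ and misses $C_{j-1}$, and we set $z(T)=z_j$. The other track through
$z_j$ is the track of the current round, while $T$ has not been selected yet. This
proves (a).

The anchor $z_0$ is adjacent to $z_1$. Let $z_j$, $j\ge1$, be created in the round
of a track $T$, and suppose that it is not outer. The exit $y_jz_j$ is then
continued, in the same direction, by an edge $z_jx$ of $T$. The node $x$ is on the
far side of $h_j$ and is not on its rail, so $x\notin C_j$. Hence $x$ belongs to a
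layer $S_k$, $k>j$, of the same round. This layer is perpendicular to $T$, so it has
only one node on $T$, namely $z_k$. Thus $x=z_k$, which proves (b).
\qed

From now on the exits and the order of the tracks are those of
Proposition \ref{prop:order}.

\section{The decomposition}
\label{sect:decomp}

Total unimodularity is preserved by transposition, by passing to submatrices, by
changing the signs of rows or columns, by adding null rows or rows of the identity,
and by inversion. Our source of such matrices is Tutte's theorem on
\textit{network matrices} (\cite{S}, section 19.3), which reads as follows.
Given a tree with directed edges and a list of paths in it, form the matrix whose
$(p,e)$ entry is $1$, $-1$ or $0$ according to whether the path $p$ traverses the
edge $e$ forwards, backwards or not at all. This matrix is totally unimodular.

A \textit{half-node} is a pair $(x,i)$, where $x$ is a node and $i\in\{1,2\}$. We
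identify a track of type $i$ with the set of half-nodes $(x,i)$ with $x$ on the
track. A set $F$ of half-nodes defines a row vector indexed by the nodes,
\[ [F](x)=1_F(x,1)-1_F(x,2). \]
Its restriction to the real nodes is denoted by $[F]_0$. A family of sets is
\textit{laminar} if any two of its members are nested or disjoint. The next lemma is
the usual representation of such a family by a tree, as in \cite{EG}.

\begin{lemma}
\label{lemma:laminar}
As $F$ ranges over a laminar family, the vectors $[F]$ are the rows of a totally
unimodular matrix.
\end{lemma}

{\nobf Proof:}
We may assume that the members are distinct and nonempty. Form a tree whose
vertices are the members and an extra root. Direct an edge from each member to the
smallest member properly containing it, or to the root if there is none. Place each
half-node at the smallest member containing it, or at the root. The column of $x$
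then describes the path from $(x,1)$ to $(x,2)$.
\qed

Let $M$ be the matrix with a row for each node and a column for each white square,
defined as follows. The entry $M(x,s)$ is $1$ if $x$ is the north or south node of
$s$, it is $-1$ if $x$ is the east or west node of $s$, and it is $0$ otherwise. Let
$M_0$ consist of the real rows of $M$. Multiply the row or column of each square by
$(-1)^k$, where $k$ is the abscissa of the left side of its image under $\phi$. This
turns $B_\Delta$ into $M_0$, so it suffices to prove both theorems for $M_0$.

The two ends of an edge of $s$ have opposite signs in the column of $s$, and the two
edges of either type cover the four nodes of $s$. We obtain a discrete form of
d'Alembert's solution of the wave equation:
\begin{equation}
\label{eq:wave}
[F]\,M=0 \quad\text{whenever $F$ is a union of tracks.}
\end{equation}

A node is \textit{ordinary} if it is real and is not an anchor. The \textit{tail}
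$A(x)$ of an ordinary node $x\in S_j$ consists of $x$ and of the real nodes of $S_j$
which lie beyond $x$, as seen from $z_j$. A virtual node belongs to a single white
square, so it can only occur at an end of a rail. Hence tails are intervals, and
$x^+$ is either ordinary or equal to $z_j$.

\begin{lemma}
\label{lemma:tails}
As $x$ ranges over the ordinary nodes, the vectors $1_{A(x)}M$ are the rows of a
totally unimodular matrix.
\end{lemma}

{\nobf Proof:}
Collapse $\partial\Delta$ to a point $\infty$ and join each outer node to $\infty$.
We obtain a connected graph $Q^+$ in the sphere, and the white squares are still
among its faces. Give each node a parent, as follows. The parent of an ordinary node
$x$ is $x^+$. The parent of a virtual node or of an outer anchor is $\infty$. The
parent of any other anchor is an adjacent anchor of larger index, which exists by
Proposition \ref{prop:order}(b). Following parents always leads to $\infty$, so
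this defines a spanning tree $\Theta$ of $Q^+$. The descendants of an ordinary node
$x$, including $x$, are exactly the nodes of $A(x)$.

By planar duality, the duals of the edges outside $\Theta$ form a spanning tree of
the dual graph of $Q^+$. Each white square $s$ is a vertex of degree four of this
dual graph. Split it into two vertices $s^1$ and $s^2$, attaching to $s^i$ the duals
of the two edges of type $i$, and add a new edge directed from $s^1$ to $s^2$. Call
the resulting graph $G$. The dual spanning tree, together with the new edges, is a
spanning tree $\Theta^*$ of $G$.

A counterclockwise turn around a node $y$ is a closed walk in the dual graph, and it
lifts to a closed walk $\gamma_y$ in $G$. If $y$ is the north or south node of $s$,
the walk enters $s$ across an edge of type $1$ and leaves it across an edge of type
$2$. If $y$ is the east or west node, the types are exchanged. Thus the coefficient
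of the new edge $s^1s^2$ in $\gamma_y$ is $M(y,s)$.

Now consider the circulation $\gamma=\sum_{y\in A(x)}\gamma_y$. The dual of an edge
of $Q^+$ has coefficient $\pm1$ in $\gamma$ if the edge has exactly one end in
$A(x)$, and coefficient $0$ otherwise. The only edge of $\Theta$ with exactly one end
in $A(x)$ is $xx^+$. Hence $\gamma$ uses just one edge outside $\Theta^*$, with
coefficient $\pm1$, and the rest of $\gamma$ is a path in $\Theta^*$. The vector
$1_{A(x)}M$ lists the coefficients of the new edges in this path. Our matrix is
therefore a submatrix of a network matrix.
\qed

{\nobf Proof of Theorem \ref{theo:main}:}
We construct $P=L^{-1}$, compute $PM_0$, and read $U$ from the result.

\smallskip
\noindent\textit{A spanning forest of $\Gamma$.}
Call a track \textit{first} if it is the earliest in its component of $\Gamma$. For
every other track $T$, Proposition \ref{prop:order}(c) lets us choose a virtual node
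$v(T)$ lying on $T$ and on an earlier track, the \textit{parent} of $T$. If $z(T)$ is
virtual then $T$ is not first, by Proposition \ref{prop:order}(a), and we take
$v(T)=z(T)$. The nodes $v(T)$ are the edges of a forest which has one tree in each
component of $\Gamma$, rooted at the first track. The remaining virtual nodes are
\textit{spare}.

Every virtual anchor is in the forest, so spare nodes are not anchors. Also, $T$ is
the later of the two tracks through $v(T)$, so the only anchor which can equal
$v(T)$ is $z(T)$. Let $\mathcal T$ be the set of tracks $T\ne T_1$ for which $z(T)$
is real. By \eqref{eq:bij}, we may label the squares as follows.
\begin{itemize}
\item Black squares: begin with the ordinary nodes, layer by layer, and within $S_j$
by decreasing distance from $z_j$. Continue with the nodes $z(T)$,
$T\in\mathcal T$, from the latest track to the earliest.
\item White squares: begin with the squares $s(x)$, $x$ ordinary, in the order of
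the nodes $x$. Continue with the squares $s(v(T))$, for $T\in\mathcal T$ not first,
from the latest track to the earliest. End with the squares $s(v)$, $v$ spare.
\end{itemize}

\noindent\textit{The matrix $P$.}
Let $F_T$ be the union of $T$ and of its descendants in the forest. Define a
$b\times b$ matrix $P$ by taking $1_{A(x)}$ as the row of an ordinary node $x$, and
$[F_T]_0$ as the row of $z(T)$.

The tail $A(x)$ consists of $x$ and of nodes with smaller labels. Since $F_T$
contains no track earlier than $T$, Proposition \ref{prop:order}(a) gives
$[F_T](z(T))=\pm1$, and $[F_T](z(T'))=0$ for $T'$ earlier than $T$. Hence $P$ is lower
triangular, with diagonal entries $\pm1$.

If the rail containing $A(x)$ has type $i$, then
$1_{A(x)}=\pm[A(x)\times\{i\}]$, and the set $A(x)\times\{i\}$ lies in a single track.
The tails form a laminar family, and so do the sets $F_T$, which are unions of
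tracks. Thus all these sets of half-nodes together form a laminar family. By
Lemma \ref{lemma:laminar}, $P$ is totally unimodular, and so is $L=P^{-1}$.

\smallskip
\noindent\textit{The rows of $PM_0$.}
The row of an ordinary node $x\in S_j$ is $1_{A(x)}M$. Its entry at $s(x)$ is
$\pm1$, because $x$ is the only node of $s(x)$ in $A(x)$. Let $y$ be an ordinary node
with a smaller label. If $y$ is in an earlier layer, or in $S_j$ on the other side of
$z_j$, then $s(y)$ has no node in $A(x)$. Otherwise its nodes in $A(x)$ are $y$ and
$y^+$, whose contributions cancel. In all cases the entry at $s(y)$ is $0$.

By \eqref{eq:wave}, the row of $z(T)$ is
\[ [F_T]_0\,M_0=-\sum_{v \text{ virtual}}[F_T](v)\,M(v,\cdot). \]
The coefficient $[F_T](v)$ is nonzero precisely when the edge $v$ of $\Gamma$ has
exactly one end in $F_T$. If $T$ is first, then $F_T$ is a whole component and the
row is null. Otherwise $v(T)$ is the only such edge in the forest. Writing
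$\delta_s$ for the unit row vector at $s$, we get
\begin{equation}
\label{eq:row}
[F_T]_0\,M_0=\pm\delta_{s(v(T))}+\sum_{v\text{ spare}}c_v\,\delta_{s(v)},
\qquad c_v\in\{0,1,-1\}.
\end{equation}

It follows that the $k$-th nonzero row of $PM_0$ has its first nonzero entry, equal
to $\pm1$, in column $k$. So there are exactly $r$ nonzero rows. We record two
consequences.
\begin{itemize}
\item[(K1)] The vectors $[F]_0$, where $F$ ranges over the components of $\Gamma$
not containing $T_1$, form a basis of the left kernel of $M_0$.
\item[(K2)] The cycle rank of $\Gamma$, which is the number of spare nodes, equals
$w-r$.
\end{itemize}

\noindent\textit{The matrix $U$.}
Let $U$ consist of the $r$ nonzero rows of $PM_0$, followed by the rows
$\delta_{s(v)}$, $v$ spare. It is upper triangular and invertible, and $PM_0=\tD U$
for a defective identity $\tD$. Thus $M_0=L\tD U$. By Lemma \ref{lemma:tails} and
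\eqref{eq:row}, $U$ is ternary. Its first $r$ columns are obtained from a submatrix
of the matrix in Lemma \ref{lemma:tails} by adding signed unit rows and null rows.
They therefore form a totally unimodular matrix.

Write
\[
U=\begin{pmatrix}U_1&U_2\\0&I\end{pmatrix},\qquad
U^{-1}=\begin{pmatrix}U_1^{-1}&-U_1^{-1}U_2\\0&I\end{pmatrix},
\]
where $U_1$ has order $r$. Since $U_1$ is totally unimodular, $U_1^{-1}$ is ternary.
The last $w-r$ columns of $U^{-1}$ form a basis $K$ of the kernel of $M_0$.
Exchanging the colors transposes $M_0$. Applied to the exchanged coloring, (K1) and
Lemma \ref{lemma:laminar} give a totally unimodular basis $K'$ of the same kernel.
Then $K=K'J^{-1}$, where $J$ is formed by the last $w-r$ rows of $K'$. By Cramer's
rule each entry of $K$ is $0$ or, up to sign, a quotient of two minors of $K'$. Hence
$U^{-1}$ is ternary, and (b) is proved.

If $r=w$, the first $r$ columns are the whole of $U$ and (a) follows. If $r=b$,
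exchange the colors and transpose the resulting decomposition.
\qed

In the example of the introduction, $o$ is the square $6$ and $T_1$ passes through
the real anchors $6$, $4$ and $5$. The tails are $\{1\}$, $\{1,2\}$ and $\{3\}$, and
$\Gamma$ is a path. The last three rows of $U$ are instances of \eqref{eq:row}.

\section{Disks of deficient rank}
\label{sect:rank}

When $r<\min(b,w)$, the billiard graphs of both colors have cycles. The spare terms
in \eqref{eq:row} may then be nonzero, and our argument does not control the larger
minors of $U$ which involve them. This is the only place where
Theorem \ref{theo:main}(a) needs its hypothesis. To prove Theorem \ref{theo:smith}
we open the cycles at edges of $Q$ rather than at virtual nodes.

\medskip
{\nobf Proof of Theorem \ref{theo:smith}:}
A track lies along one line, so it contains at most one rung of each ladder. By
Lemma \ref{lemma:ladder} it is a tree. Define a graph $\Gamma'$ whose vertices are
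the nodes and the tracks of type $2$. Its edges are the edges of type $1$ of $Q$
and, for each virtual node $v$, a \textit{virtual edge} from $v$ to $\tau_2(v)$.
Contracting the tracks of type $1$ turns $\Gamma'$ into $\Gamma$. The components of
the two graphs thus correspond, and by (K2) the cycle rank of $\Gamma'$ is $w-r$.

In this proof we only consider ladders with rungs of type $1$. Each white square
belongs to exactly one of them. Write each such ladder as $e_0,s_1,\ldots,s_m,e_m$,
from southeast to northwest, and call $e_0$ its \textit{initial} rung. Altogether
there are $w$ rungs which are not initial.

A track of type $2$ lies on one side of any of these ladders. The rungs of a ladder
therefore form a cut of $\Gamma'$, and a cycle containing one of them contains
another. Also, the virtual edges alone contain no cycle, since a virtual node meets
only one of them. Hence the initial rungs and the virtual edges form a forest.
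Extend it to a maximal forest $\Phi$ of $\Gamma'$. It omits $w-r$ edges, so the set
$E$ of non-initial rungs in $\Phi$ has $r$ elements.

Choose a root in each tree of $\Phi$. For $e\in E$, let $F_e$ be the set of vertices
separated from their root by the deletion of $e$. We regard $F_e$ as a set of
half-nodes, a node $x$ standing for $(x,1)$. Among the edges of $\Phi$, only $e$ has
exactly one end in $F_e$. In particular $[F_e]$ vanishes at the virtual nodes, so
that $[F_e]_0M_0=[F_e]M$. If $e$ is the rung $e_k$ of its ladder, let $u_e$ be the
column vector which is the indicator of $\{s_1,\ldots,s_k\}$.

Direct the rungs towards the northeast, and let $\partial e$ be the column vector
with entry $1$ at the head of $e$ and $-1$ at its other end. The column of $s_i$ in
$M$ is $\partial e_i-\partial e_{i-1}$, so
\[ Mu_e=\partial e-\partial e_0 . \]
Multiply on the left by $[F_{e'}]$, where $e'\in E$. The rails join the ends of $e$
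to the corresponding ends of $e_0$ inside tracks of type $2$, so the contributions of
the half-nodes $(x,2)$ cancel. The half-nodes $(x,1)$ contribute nothing along
$e_0$, which is an edge of $\Phi$ other than $e'$. Along $e$ they contribute $\pm1$
if $e=e'$, and nothing otherwise. Thus
\begin{equation}
\label{eq:dual}
[F_{e'}]_0\,M_0\,u_e=\begin{cases}\pm1,&e=e',\\0,&e\ne e'.\end{cases}
\end{equation}

Let $P$ have as rows the $r$ vectors $[F_e]_0$, followed by the basis (K1) of the
left kernel. Let $P'$ have as columns the $r$ vectors $u_e$, followed by the basis of
the right kernel given by (K1) for the exchanged coloring. By \eqref{eq:dual}, the
first $r$ vectors in each list are independent modulo the respective kernel, so $P$
and $P'$ are invertible. After changing the signs of some rows of $P$,
\[ PM_0P'=\begin{pmatrix}I_r&0\\0&0\end{pmatrix}. \]

The sets $F_e$ and the components of $\Gamma$ form a laminar family, so $P$ is
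totally unimodular by Lemma \ref{lemma:laminar}. For the exchanged coloring, the
squares $s_1,\ldots,s_k$ are real nodes on one track of type $2$, and $u_e$ is the
transpose of $-[\{s_1,\ldots,s_k\}\times\{2\}]_0$. Two such sets are nested if they
come from the same ladder and disjoint otherwise, and each lies in one component of
the billiard graph of that coloring. Lemma \ref{lemma:laminar} shows that $P'$ is
totally unimodular as well. Up to the signs relating $B_\Delta$ to $M_0$, the
required matrices are $X=P^{-1}$ and $Y=(P')^{-1}$.
\qed

\end{document}
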